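# The real WDVV relation from the complex one and a symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgieva and Zinger proved a WDVV-type relation for real genus 0 Gromov–Witten invariants with conjugate pairs of constraints. We give a short proof in the same generality. The point class of $\overline M_{0,4}$ pulls back to a sum of four boundary divisors on $\overline M_{0,6}$. One of the four contains no real curves. Exchanging conjugate marked points shows that a second contributes zero, and so does the whole sum. The remaining two are the two sides of the relation.

## 1. The theorem

Let $(X,\omega)$ be a compact symplectic manifold with an involution $\phi$ such that $\phi^*\omega=-\omega$. Let $H_\pm$ be the space of even-degree rational cohomology classes $\nu$ with $\phi^*\nu=\pm\nu$. Put
$$H_2(X)_\phi=\{\beta\in H_2(X;\mathbb Z):\phi_*\beta=-\beta\},\qquad \mathfrak d(\beta)=\beta-\phi_*\beta .$$

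Fix a compatible almost complex structure reversed by $\phi$. A *real map* is a genus 0 stable map $u:\Sigma\to X$ with an antiholomorphic involution $\sigma$ of $\Sigma$ such that $u\circ\sigma=\phi\circ u$. Its marked points come in pairs $z_i$, $z_{\bar i}=\sigma(z_i)$, and $\mathrm{ev}_i$ is evaluation at $z_i$. A smooth domain is isomorphic to $(\mathbb P^1,c)$, where the *type* $c$ is either $\tau(z)=1/\bar z$ or $\eta(z)=-1/\bar z$.

The orientability hypotheses of [GZ] are as follows.

- $(O_\tau)$: The fixed locus $X^\phi$ is orientable. There is a complex vector bundle $E\to X$, with a conjugation $\tilde\phi$ lifting $\phi$, such that $w_2(TX^\phi)=w_1(E^{\tilde\phi})^2$ and $\frac12c_1(X)+c_1(E)$ takes even values on $H_2(X)_\phi$.
- $(O_\eta)$: The equivariant second Stiefel–Whitney class of $\Lambda^{\rm top}_{\mathbb C}(TX,d\phi)$ is a square.

We treat two settings at once. For a finite set $S$ indexing the marked pairs, $M_S(\beta)$ denotes either:

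1. the compactified space of degree $\beta$ real maps of a fixed type $c$, where $(O_c)$ holds and either $\beta\notin\operatorname{Im}\mathfrak d$ or $X^\phi=\emptyset$; or
2. the spaces of both types glued along their common boundary, where $(O_\tau)$ and $(O_\eta)$ hold.

In both settings $M_S(\beta)$ has a virtual fundamental class, with the orientation recalled in §2. Integrating $\prod_i \mathrm{ev}_i^*\nu_i$ over it defines the real invariants $\langle\nu_1,\dots,\nu_k\rangle^{\mathbb R}_\beta$. We write $\langle\cdots\rangle^X_\beta$ for the complex genus 0 invariants. Choose homogeneous bases $\gamma_a$ and $\gamma^a$ of $H^*(X;\mathbb Q)$ such that $\sum_a\gamma_a\times\gamma^a$ is dual to the diagonal and each $\gamma^a$ is an eigenvector of $\phi^*$.

**Theorem** (Georgieva–Zinger [GZ, Theorem 2.1]). *In either setting, let $k\ge2$, $\beta\in H_2(X)_\phi\setminus\{0\}$, $\mu\in H_+$ and $\mu_1,\dots,\mu_k\in H_-$. Put*
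$$T_{12}=\sum_{\substack{\mathfrak d(\beta_1)+\beta_2=\beta\\ \beta_1,\beta_2\neq0}}\ \sum_{I\sqcup J=\{3,\dots,k\}}\ \sum_{\gamma^a\in H_-}2^{|I|}\,\langle\mu,\mu_1,\mu_I,\gamma_a\rangle^X_{\beta_1}\,\langle\mu_2,\mu_J,\gamma^a\rangle^{\mathbb R}_{\beta_2},$$
*where $\mu_I=(\mu_i)_{i\in I}$. Define $T_{21}$ by exchanging $\mu_1$ and $\mu_2$. Then*
$$\langle\mu_1,\mu\mu_2,\mu_3,\dots,\mu_k\rangle^{\mathbb R}_\beta-\langle\mu\mu_1,\mu_2,\mu_3,\dots,\mu_k\rangle^{\mathbb R}_\beta=T_{12}-T_{21}.$$

The recursion for real curves in $\mathbb P^{2n-1}$ [GZ, Theorem 1.2] is the case where $\mu$ is an even power of the hyperplane class and the $\mu_i$ are odd powers.

### Earlier proofs

- The first proof [GZ, §§3–5] describes the three-dimensional moduli spaces of real curves as singular fibrations. It finds a homology relation in each and pulls it back.
- The second [GZ, §6] uses the same map to $\overline M_{0,4}$ as we do, and counts two singular fibres. These contain three kinds of isolated points, of local degrees $1$, $-1$ and $0$. They also contain one-dimensional excess components, which are analysed by gluing at a real node.
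- The third [GZ2] treats projective spaces through seven kinds of degeneration. It does not cover the general case.
- Zinger [Z] connected the relation with real topological recursions; see also [GZ3, Theorem 4.4]. Such a recursion expresses a cotangent class on the real moduli space through boundary strata, and subtracting two instances gives the relation. This is the shortest earlier route I know.

Each route also needs a signed splitting formula at a conjugate pair of nodes.

### What is new

The new step is Proposition 2. It obtains the relation directly from a standard identity on the complex space $\overline M_{0,6}$, by relabelling marked points. It needs no topology of real Deligne–Mumford spaces, no cotangent classes or real recursion, and no excess computation.

The symmetry we use is the one behind the vanishing theorem [GZ, Theorem 2.2]. It also gives the factor $2^{|I|}$, so the sign-decorated complex invariants of [GZ, Proposition 4.3] are not needed. One orientation check remains, Lemma 4. Its index part follows the pinching idea of [GZ, Lemma 5.2], and we prove it here. From [GZ] we take only definitions and foundational conventions.

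## 2. Definitions and standard tools

### Boundary divisors

For a set $A$ of labels, $D_A=D_{A^c}\subset\overline M_{0,m}$ is the divisor of curves with a node separating $A$ from $A^c$. Under a forgetful map, $D_A$ pulls back to the sum, with multiplicity one, of the divisors whose partitions extend $A\,|\,A^c$ [K]. Equivalently, in a family of nodal curves, a local equation of $D_A$ pulls back to a unit times the product of the smoothing parameters of the nodes separating $A$ from $A^c$.

### Virtual classes

As in [GZ, end of §2], we use the constructions of [FO, LT] and their real versions [S, §7], [FOOO, §7], [FT, §2.3]. All integrals are over virtual classes. We need only the following general properties, which also underlie the complex WDVV equation.

- **(V1)** The virtual class is independent of auxiliary choices. In particular, a relabelling of marked points preserves or negates it according to whether it preserves or reverses the orientation.
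- **(V2)** Cutting a real map at a non-real node and its conjugate leaves a real map and two conjugate complex maps. This identifies the corresponding stratum $P$ with a fibre product over $X$ of a complex and a real moduli space. Near $P$, charts of the ambient space are products of charts of $P$ with a disc. The disc coordinate is the smoothing parameter $t$ of the chosen node, and distinct conjugate pairs of nodes have independent parameters. Cutting the ambient virtual class by $t=0$ gives the virtual class of $P$, with the orientation induced by the ambient space and $t$.
- **(V3)** With the fibre product orientation, an integral over such a fibre product is computed on the product of its factors by inserting $\sum_a\gamma_a\times\gamma^a$.

These properties do not say whether the orientations in (V2) and (V3) agree. That is the content of Lemma 4.

### Orientations

An orientation of the index of a Cauchy–Riemann operator means an orientation of its determinant line. These lines are multiplicative in exact sequences. They are continuous in families, including families in which interior nodes are smoothed in any order. When no reality condition is imposed, the index is even-dimensional and has a complex orientation compatible with these operations. See [MS, Appendix A.2] and [G1, §2].

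Let $u:(\mathbb P^1,c)\to X$ be a smooth equivariant map, and let $V\to X$ be a bundle with conjugation. Write $\operatorname{ind}(u,V)$ for the index on the real sections of $u^*V$. Put
$$W=TX\oplus E\oplus E,\qquad\text{with }E=0\text{ if }c=\eta .$$
Fix a spin structure on $TX^\phi\oplus2E^{\tilde\phi}$ if $c=\tau$, and a spin sub-structure on $TX$ [GZ4] if $c=\eta$. The same choice is used in all degrees. It provides a homotopy class of equivariant trivializations of $u^*W$ over the equator $|z|=1$, depending only on the restriction of $u$ to the equator. (In small rank, first add a trivial summand to $W$.)

Use this trivialization to pinch two conjugate circles close to the equator. The result is a central sphere carrying a trivial bundle, with two conjugate spheres attached. Hence
$$\operatorname{ind}(u,W)\cong\mathbb R^{\operatorname{rk}W}\oplus C(u).\tag{1}$$
The first summand consists of the constant real sections on the central sphere. The second is the index on those sections over the sphere coming from $|z|<1$ that vanish at its node. It has the complex orientation. Thus (1) orients $\operatorname{ind}(u,W)$. Giving the two copies of $\operatorname{ind}(u,E)$ the same orientation then orients $\operatorname{ind}(u,TX)$.

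The space of parametrized marked real maps has virtual tangent space
$$\operatorname{ind}(u,TX)\oplus\bigoplus_{i\in S}T_{z_i}\mathbb P^1 .\tag{2}$$
Give each $T_{z_i}\mathbb P^1$ its complex orientation. Then divide by the group $G_c$ of Möbius transformations commuting with $c$, using a fixed orientation of its Lie algebra. In setting 2, the orientations of type $\eta$ are multiplied by one overall sign, independent of $\beta$ and $S$, to match those of type $\tau$.

This is the orientation used in [GZ]. The hypotheses in §1 ensure that it is well defined, that it extends over nodal maps, and that there is no boundary [G2, GZ4, FT]. They play no other role.

## 3. The relation

Let $s_i$ be the involution of $M_S(\beta)$ that exchanges the labels $i$ and $\bar i$.

**Lemma 1.** *Let $\alpha=\prod_{j\in S}\mathrm{ev}_j^*\nu_j$, and suppose that $\phi^*\nu_i=\varepsilon\nu_i$ with $\varepsilon=\pm1$. Then $s_i$ reverses the orientation and $s_i^*\alpha=\varepsilon\alpha$. Consequently, for every class $\xi$,*
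$$\int(s_i^*\xi)\,\alpha=-\varepsilon\int\xi\,\alpha .$$
*In particular, a real invariant with an insertion from $H_+$ is zero.*

*Proof.* The involution $s_i$ keeps $u$ and replaces $z_i$ by $c(z_i)$. Since $c$ is antiholomorphic, this reverses the orientation of (2). Also $\mathrm{ev}_i\circ s_i=\phi\circ\mathrm{ev}_i$, and the other evaluation maps are unchanged. By (V1),
$$-\int\xi\alpha=\int s_i^*(\xi\alpha)=\varepsilon\int(s_i^*\xi)\,\alpha .$$
For the last claim take $\xi=1$. ∎

From now on put
$$M=M_{\{0,1,\dots,k\}}(\beta),\qquad \alpha=\mathrm{ev}_0^*\mu\cdot\mathrm{ev}_1^*\mu_1\cdots\mathrm{ev}_k^*\mu_k .$$
Let $f:M\to\overline M_{0,6}$ record the stabilized complex domain with the points labelled $0,\bar0,1,\bar1,2,\bar2$. Define
$$N_A=\int_M f^*[D_A]\,\alpha .$$
Relabelling is holomorphic on $\overline M_{0,6}$, so it permutes the classes $[D_A]$ without signs. Since $\mu\in H_+$ and $\mu_1,\mu_2\in H_-$, Lemma 1 gives the following rule.

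> $(*)$ Exchanging $0\leftrightarrow\bar0$ in $A$ changes the sign of $N_A$. Exchanging $1\leftrightarrow\bar1$ or $2\leftrightarrow\bar2$ leaves $N_A$ unchanged.

**Proposition 2.** $N_{01}=N_{02}$.

*Proof.* Let $\Omega\in H^2(\overline M_{0,6})$ be the pullback of the point class of $\overline M_{0,4}$ under the map remembering $0,1,\bar0,2$. The point class is invariant under relabelling, so $s_0^*f^*\Omega=f^*\Omega$. By Lemma 1, $\int_M f^*\Omega\,\alpha=0$. Representing the point by the nodal curve $01\,|\,\bar02$ turns this into
$$0=N_{01}+N_{01\bar1}+N_{01\bar2}+N_{01\bar1\bar2}.\tag{3}$$
We evaluate the last three terms.

- $N_{01\bar1}=0$, because $D_{01\bar1}$ contains no real curve. A real curve with a node $01\bar1\,|\,\bar02\bar2$ would also have the conjugate node $\bar01\bar1\,|\,02\bar2$. Each side of the first partition meets each side of the second, which is impossible for two edges of a tree.
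- $N_{01\bar2}=0$. Indeed, $N_{01\bar2}=N_{\bar0\bar12}$ because the two sets are complementary, while $N_{01\bar2}=-N_{\bar0\bar12}$ by $(*)$.
- $N_{01\bar1\bar2}=N_{\bar02}=-N_{02}$, by taking the complement and then applying $(*)$.

Thus (3) reads $0=N_{01}-N_{02}$. ∎

## 4. The two sides

**Proposition 3.** $N_{01}=\langle\mu\mu_1,\mu_2,\mu_3,\dots,\mu_k\rangle^{\mathbb R}_\beta+T_{12}$.

Exchanging the roles of the pairs 1 and 2 gives
$$N_{02}=\langle\mu_1,\mu\mu_2,\mu_3,\dots,\mu_k\rangle^{\mathbb R}_\beta+T_{21}.$$
So Propositions 2 and 3 prove the theorem.

*Proof.* Consider a node separating $0,1$ from $\bar0,\bar1,2,\bar2$. It is not real, since its conjugate induces a different partition. Cutting at both nodes leaves three pieces:

- a tree $B$ containing $z_0,z_1$, of some degree $\beta_1$;
- its conjugate, of degree $-\phi_*\beta_1$;
- a real middle part containing $z_2,z_{\bar2}$, of degree $\beta_2=\beta-\mathfrak d(\beta_1)$.

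In setting 1 the middle part again has type $c$. Moreover, $\beta_2\in\operatorname{Im}\mathfrak d$ exactly when $\beta\in\operatorname{Im}\mathfrak d$. So the middle part belongs to the same setting as the whole map.

Let $J\subset\{3,\dots,k\}$ index the other pairs on the middle part, and let $I$ be its complement. For each $i\in I$, exactly one of $z_i,z_{\bar i}$ lies on $B$. Hence each tuple $(\beta_1,\beta_2,I,J)$ gives $2^{|I|}$ strata $P$.

A local equation of $D_{01}$ pulls back to a unit times the product of the smoothing parameters of the nodes just described. No two of these nodes are conjugate. By (V2), each stratum therefore occurs with multiplicity one:
$$N_{01}=\sum_P\int_P\alpha .$$
Here $P$ has the orientation induced by $M$ and the smoothing parameter $t$ of the node attaching $B$.

For $i\in I$, the involution $s_i$ exchanges the strata with $z_i\in B$ and those with $z_{\bar i}\in B$. It preserves $t$ and reverses the orientation of $M$, so it reverses the induced orientations. It also sends $\alpha$ to $-\alpha$. All $2^{|I|}$ strata thus contribute equally.

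It suffices to consider the stratum with $z_i\in B$ for all $i\in I$:
$$P=\overline M_{0,\{0,1,\bullet\}\cup I}(X,\beta_1)\times_X M_{\{2,\bullet\}\cup J}(\beta_2),\tag{4}$$
where $\bullet$ labels the node.

If $\beta_2=0$, the second factor is unobstructed. It is the product of $X^\phi$ with a space of real curves of dimension $2|J|+1>0$. No evaluation map depends on that space, so $\int_P\alpha=0$.

If $\beta_2\ne0$, then Lemma 4 below and (V3) give
$$\int_P\alpha=\sum_a\langle\mu,\mu_1,\mu_I,\gamma_a\rangle^X_{\beta_1}\,\langle\mu_2,\mu_J,\gamma^a\rangle^{\mathbb R}_{\beta_2}.$$

For $\beta_1=0$, the complex invariant vanishes unless $I=\emptyset$, in which case it is $\int_X\mu\mu_1\gamma_a$. Since $\sum_a\big(\int_X\mu\mu_1\gamma_a\big)\gamma^a=\mu\mu_1$, these terms sum to $\langle\mu\mu_1,\mu_2,\dots,\mu_k\rangle^{\mathbb R}_\beta$.

For $\beta_1\neq0$, the terms with $\gamma_a$ of odd degree vanish because the complex moduli space has even virtual dimension. Those with $\gamma^a\in H_+$ vanish by Lemma 1. The remaining terms, each counted $2^{|I|}$ times, form $T_{12}$. ∎

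**Lemma 4.** *On the stratum (4), the orientation induced by $M$ and $t$ is the fibre product orientation.*

*Proof.* Both orientations are continuous, and both are defined for smooth maps whether or not they are holomorphic. We may therefore smooth all nodes except the chosen pair. We then have an equivariant map $u_2:(\mathbb P^1,c)\to X$, a sphere $u_1:B\to X$ attached at a point $p$, and its conjugate attached at $c(p)$. Using $G_c$, arrange that $|p|<1$. We compare the two parts of (2) separately.

*Marked points.* Choose the coordinate on $B$ in which the node is $\infty$ and the marked points are $a_0=0$, $a_1=1$ and $a_i$ for $i\in I$. Smoothing with parameter $t$ gives $(\mathbb P^1,c)$ with these points at
$$z_i=p+ta_i ,$$
and with the points of the middle part unchanged. For $t\ne0$, the map
$$(p,t,a_I)\mapsto(z_0,z_1,z_I)$$
is a holomorphic change of coordinates. It therefore preserves the complex orientations. In these coordinates the action of $G_c$ extends to $t=0$, where it fixes $a_I$ and is the usual action on the middle part. Dividing by $G_c$ thus affects both orientations in the same way.

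*Indices.* For a bundle $V$ with conjugation, let $K(V)$ be the index on the sections of $u_1^*V$ that vanish at the node, with its complex orientation. Let $u_t$ be a smoothing of the three-component map that equals $u_2$ near the equator. A real section on the nodal curve is determined by its restrictions to the middle part and to $B$. Restricting to the middle part gives an exact sequence, and hence an isomorphism of determinant lines, which we write as
$$\operatorname{ind}(u_t,V)\cong\operatorname{ind}(u_2,V)\oplus K(V).\tag{5}$$
For $V=TX$, the right side is the index part of the fibre product orientation, since $K(TX)$ is the index of $u_1^*TX$ minus $T_{u_2(p)}X$. We must show that (5) preserves orientations for this $V$.

First take $V=W$. The maps $u_t$ and $u_2$ agree near the equator, so (1) uses the same trivialization and the same pinching for both. This pinching takes place away from $p$, so it commutes with smoothing at $p$. Under (1), the isomorphism (5) is therefore the identity on $\mathbb R^{\operatorname{rk}W}$ together with the gluing isomorphism
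$$C(u_t)\cong C(u_2)\oplus K(W).$$
The latter involves no reality condition and preserves the complex orientations.

Next take $V=E\oplus E$. Then (5) consists of two copies of one isomorphism, followed by moving the even-dimensional $K(E)$ past another summand. This also preserves orientations.

Since $W=TX\oplus E\oplus E$ and every $K(V)$ is even-dimensional, (5) preserves orientations for $TX$. ∎

This completes the proof of the theorem.

## 5. A by-product: the relations among real curves

The same argument gives the homology relation on which the first proof in [GZ] rests.

Let $\rho$ be the antiholomorphic involution of $\overline M_{0,6}$ that conjugates the curve and exchanges every label $i$ with $\bar i$. Its fixed locus $R$ is the moduli space of real curves with three conjugate pairs. Put $d_A=[D_A]|_R\in H^2(R;\mathbb Q)$.

The involution $\rho$ carries $D_A$ to $D_{\bar A}$, reverses normal orientations, and fixes $R$ pointwise. Hence $d_{\bar A}=-d_A$. In particular $d_{0\bar0}=0$.

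If $|A|=3$, then either $\bar A=A^c$ or $A$ contains a conjugate pair. In the first case $d_A=-d_A$. In the second, $D_A\cap R=\emptyset$, as in Proposition 2. In both cases $d_A=0$.

The three boundary expansions of $\Omega$ therefore restrict to
$$d_{01}-d_{0\bar2}=d_{02}-d_{0\bar1}=d_{12}.$$
The first equality is the Poincaré dual of the four-term relation on $R$ in [GZ, Proposition 3.3]. The second is the three-term relation of [GZ, Remark 3.4], which enters the presentation of the cohomology ring in [CGZ].
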